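\documentclass[oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Cb}{\mathbf C}
\newcommand{\Gb}{\mathbf G}
\newcommand{\Hb}{\mathbf H}
\newcommand{\Ib}{\mathbf I}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Qb}{\mathbf Q}
\newcommand{\Rb}{\mathbf R}
\newcommand{\hRb}{\hat{\mathbf R}}
\newcommand{\tRb}{\tilde{\mathbf R}}
\newcommand{\Sb}{\mathbf S}
\newcommand{\Tb}{\mathbf T}
\newcommand{\Wb}{\mathbf W}
\newcommand{\Xb}{\mathbf X}
\newcommand{\Zb}{\mathbf Z}
\newcommand{\Sig}{\mathbf\Sigma}
\newcommand{\zb}{\mathbf z}
\newcommand{\gb}{\mathbf g}
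\newcommand{\eb}{\mathbf e}
\newcommand{\ab}{\mathbf a}
\newcommand{\im}{\mathbf i}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{prop}[Th]{Proposition}
\newtheorem{corol}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rq}{Remark}[section]
\numberwithin{equation}{section}

\title[Optimal ratio consistency for Toeplitz covariance]{The optimal rate of ratio-consistent Toeplitz covariance estimation and its exact range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Xb=\Cb_N^{1/2}\Zb\Rb_M^{1/2}$ be a data matrix with a Toeplitz time covariance $\Rb_M$, and let $\hRb_M$ be the unbiased estimator obtained by averaging the sample covariance along its diagonals. For long range dependent processes, Tian and Yao bounded the relative error of $\hRb_M$ by $\log^{3/2}M/\sqrt N$. We show that its exact order is $(\|\Cb_N\|_F\sqrt{\log M}+\|\Cb_N\|\log M)/N$. Ratio consistency therefore holds if and only if the effective rank of $\Cb_N$ is much larger than $\log M$. For $N\ge\log M$ independent samples the rate is $\sqrt{\log M/N}$, and it is minimax optimal. We also determine all spectral measures for which the optimal deviation inequality holds: they are the invariant $A_\infty$ weights. With no condition on the spectrum, no estimator improves on the unstructured rate $\sqrt{M/N}$. Finally, we find the exact order of the error in spectral norm, which settles the question of norm consistency left open by Tian and Yao.
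\end{abstract}

\maketitle

\section{Introduction}
We observe an $N\times M$ matrix
\begin{equation}\label{eq:model}
\Xb=\Cb_N^{1/2}\Zb\Rb_M^{1/2},
\end{equation}
in which $\Zb$ is white noise, $\Cb_N$ describes the dependence between rows, and the Toeplitz matrix $\Rb_M=(r_{i-j})$ is the autocovariance matrix of a stationary sequence. Write $\Sb=N^{-1}\Xb^*\Xb$ and $\xi_N=N^{-1}\tr\Cb_N$. Averaging $\Sb$ along its diagonals gives an unbiased estimator of $\xi_N\Rb_M$,
\[
\hRb_M=(\hat r_{i-j}),\qquad \hat r_k=\frac1{M-|k|}\sum_{i-j=k}S_{i,j}.
\]
When $\hRb_M^{-1/2}$ is used to whiten the data, the relevant loss is the relative error
\[
\Ec:=\big\|\Rb_M^{-1/2}\hRb_M\Rb_M^{-1/2}-\xi_N\Ib\big\|.
\]
We call the estimator \emph{ratio consistent} if $\Ec/\xi_N\to0$.

For summable $(r_k)$, Vinogradova, Couillet and Hachem \cite{VCH} proved consistency in spectral norm. Tian and Yao \cite{TY} treated long range dependence (LRD), where the spectral density has a singularity $|\theta|^{-a}L(1/|\theta|)$ with $0<a<1$ and $L$ slowly varying. They assume Gaussian or spherical rows and
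\begin{equation}\label{eq:TYC}
\tr\Cb_N^2=O(N),\qquad\|\Cb_N\|=O(\log M).
\end{equation}
Their main theorem states that, for $M^{-\gamma}\lesssim x\lesssim1$ and large $M$,
\begin{equation}\label{eq:TY}
\P(\Ec>x)\le2M^{\beta}\exp\big(-cNx^2/\log^2M\big),
\end{equation}
where $\beta>2+a+\gamma$ is an integer. This gives the rate $\log^{3/2}M/\sqrt N$, and $\Ec\to0$ when $N\gg\log^3M$.

We find the optimal form of \eqref{eq:TY} and the exact class of spectra for which it holds. Put
\[
\delta_N(s):=\frac{\|\Cb_N\|_F\sqrt s+\|\Cb_N\|\,s}{N},
\]
so that $\delta_N(s)=\sqrt{s/N}+s/N$ when $\Cb_N=\Ib$. We prove the following.
\begin{enumerate}[label=(\roman*)]
\item With probability at least $1-e^{-t}$, the error $\Ec$ is at most a constant times $\delta_N(\log M+t)$. This holds for all $M\ge2$, $N$ and $\Cb_N$, and for every spectral density in the invariant $A_\infty$ class. The class contains the densities of \cite{TY} and all Muckenhoupt $A_2$ weights.
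\item The order $\delta_N(\log M)$ is attained, for every such density and every $\Cb_N$. Hence ratio consistency is equivalent to $\tr\Cb_N/\|\Cb_N\|\gg\log M$.
\item The inequality in (i) fails for every spectral measure outside the invariant $A_\infty$ class.
\item For $\Cb_N=\Ib$ and $N\ge\log M$, the rate $\sqrt{\log M/N}$ is minimax around each LRD density. Over all positive definite Toeplitz matrices, uniform ratio consistency of any estimator requires $N\gg M$.
\item Under LRD, $\E\|\hRb_M-\xi_N\Rb_M\|\asymp M^aL(M)\|\Cb_N\|_F/N$. This proves the norm inconsistency for $a>1/2$ conjectured in \cite{TY}, and decides the case $a=1/2$.
\end{enumerate}

To our knowledge (i) is new even for white noise. The bounds on $\|\hRb_M-\Rb_M\|/\|\Rb_M\|$ of Kabanava and Rauhut \cite{KR} and of Eldar, Li, Musco and Musco \cite{ELMM} give the order $\log M/\sqrt N$. So does the leading term of the recent bound of Cheng and Chen \cite{CC} for quantized data, when all coordinates are observed. Faster rates are known for tapered estimators if the density is smooth \cite{CRZ}, which we do not assume. The closest precedent for the order $\sqrt{\log M}$ is a theorem of Nishry and Paquette \cite[Theorem~1.7]{NP}, proved through BMO estimates. It gives this order for a Hankel matrix with independent Gaussian antidiagonals of variance $1/k$. In our problem the diagonals are dependent, they are quadratic in the noise, and the norm is weighted by $\Rb_M$.

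The proofs in \cite{VCH,TY} bound a Toeplitz matrix by the supremum of its symbol. This loses a factor $\sqrt{\log M}$ in the two corners of $\hRb_M$, where few products are averaged. We instead absorb the weight into the Szeg\H o function and bound $\Ec$ by the norm of a random Hankel matrix. By Bonsall's theorem \cite{Bonsall,Treil}, this norm can be tested on polynomially many vectors. The variance estimates then all follow from one weighted Hardy-type inequality, Proposition~\ref{prop:hardy}, which contains no logarithm. Concentration comes from the variational method of Catoni and Giulini \cite{CG}, in the truncated form of Zhivotovskiy \cite{Zh}. For the converse (iii), we test the Hardy-type inequality on prediction polynomials and use its M\"obius invariance.

\subsection*{Notations}
Time indices run from $0$ to $M-1$, and $M\ge2$. We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm. The unit disc is $\D$, the unit circle is $\T$, and $m$ is the normalized Lebesgue measure on $\T$. The norm of $L^p(m)$ and of the Hardy space $H^p$ is $\|\cdot\|_p$, while $\|\cdot\|_\nu$ is the norm of $L^2(\nu)$. The Taylor coefficients of an analytic function $F$ are $F_s$. The Poisson integral of a measure is
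\[
\Pc[\nu](\lambda)=\int_\T\frac{1-|\lambda|^2}{|z-\lambda|^2}\dd\nu(z),\qquad\lambda\in\D,
\]
and $\Pc[g]=\Pc[g\dd m]$. We put $d_n(z)=\sum_{0\le j<n}z^j$, and $\Fc_n=|d_n|^2/n$ is the Fej\'er kernel. For $\zeta\in\T$, let $\eb(\zeta)=(\bar\zeta^j)_{0\le j<M}$. The positive constants $K,c$, and those implied by $\lesssim$ and $\asymp$, are absolute unless a dependence is stated.

\subsection*{Organization}
The results are stated in \S\ref{sec:main} and applied to whitening in \S\ref{sec:white}. Theorem~\ref{th:upper} is proved in \S\ref{sec:upper} and Theorem~\ref{th:char} in \S\ref{sec:char}. Appendix~\ref{sec:app} contains the remaining proofs.

\section{Main results}\label{sec:main}
\subsection{Model and assumptions}
Two assumptions on \eqref{eq:model} are in force throughout.
\begin{enumerate}[leftmargin=*,label={\bf B\arabic*}]
\item\label{B1} $\Cb_N=\diag(c_1,\dots,c_N)\ne0$ with $c_n\ge0$. The rows $\zb_n$ of $\Zb$ are independent, $\E\zb_n^*\zb_n=\Ib$, and for some $\kappa>0$,
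\[
\E\exp\big(|\zb_n\Qb\zb_n^*-\tr\Qb|/\kappa\big)\le2\quad\text{for all Hermitian $\Qb$ with }\|\Qb\|_F\le1.
\]
\item\label{B2} $r_k=\int\bar z^k\dd\mu(z)$ for a finite positive measure $\mu$ on $\T$ with infinite support. The density of its absolutely continuous part is denoted by $f$.
\end{enumerate}
Assumption \ref{B2} says only that every $\Rb_M$ is positive definite. Some statements use the following special cases, which are the noise laws and the spectra considered in \cite{TY}.
\begin{enumerate}[leftmargin=*,label={\bf B\arabic*},start=3]
\item\label{B3} The rows are i.i.d., and are standard Gaussian or uniform on the sphere of radius $\sqrt M$, in $\R^M$ or $\C^M$. In the real case $\mu$ is invariant under $z\mapsto\bar z$.
\item\label{B4} $\mu=f\dd m$ and $f(e^{\im\theta})=|\theta|^{-a}L(1/|\theta|)$ for $0<|\theta|\le\pi$, where $0<a<1$ and $L$ is slowly varying at infinity. Moreover $\inf f>0$, and $f$ is bounded outside each neighbourhood of $z=1$.
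\end{enumerate}

By the Hanson--Wright inequality \cite{RV}, \ref{B1} covers rows with independent standardized sub-Gaussian entries. It covers spherical rows by Jensen's inequality, because $\zb\Qb\zb^*=\E[\gb\Qb\gb^*\mid\zb]$ when $\gb$ is standard Gaussian and $\zb=\sqrt M\gb/\|\gb\|$. Thus $\kappa$ is an absolute constant under \ref{B3}. For Gaussian noise, rotation invariance shows that taking $\Cb_N$ diagonal is no restriction.

The spectrum enters our upper bound through a single quantity,
\begin{equation}\label{eq:A}
A_M(\mu):=\sup_{|\lambda|\le e^{-1/M}}\frac{\Pc[\mu](\lambda)}{\exp\Pc[\log f](\lambda)},\qquad A(\mu):=\sup_MA_M(\mu).
\end{equation}
Both are set to $+\infty$ if $\log f\notin L^1(m)$. If $A(\mu)<\infty$, Jensen's inequality gives $\Pc[\mu]\le A(\mu)\Pc[f]$, so $\mu=f\dd m$. These densities are the \emph{invariant $A_\infty$ weights} studied by Treil, Volberg and Zheng \cite{TVZ}.

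\begin{lemma}\label{lem:LRD}
Assumption \ref{B4} implies $A(\mu)<\infty$.
\end{lemma}

The class is much larger than \ref{B4}. By Jensen's inequality, $A(f\dd m)\le\sup_\D\Pc[f]\Pc[1/f]$, which is finite for every Muckenhoupt $A_2$ weight \cite{HMW}. For example, one may take $f=g\prod_{j=1}^J|z-\zeta_j|^{-a_j}$ with distinct $\zeta_j\in\T$, $|a_j|<1$, and any $g$ bounded away from $0$ and $\infty$. Seasonal long memory and zeros of the spectrum are therefore allowed.

\subsection{The optimal rate for the unbiased estimator $\hRb_M$}

\begin{Th}\label{th:upper}
Assume \ref{B1} and \ref{B2}. There is an absolute constant $K$ such that for all $M\ge2$, $N\ge1$ and $t\ge0$,
\[
\P\big(\Ec>K\kappa\,A_M(\mu)\,\delta_N(\log M+t)\big)\le e^{-t}.
\]
\end{Th}

\begin{Rq}
Under the hypotheses of \cite{TY}, that is \ref{B3}, \ref{B4} and \eqref{eq:TYC}, the theorem gives
\[
\P(\Ec>x)\le M\exp\big(-c\min\{Nx^2,\ Nx/\log M\}\big)\qquad\text{for all }x>0,
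\]
with $c$ depending on $f$ and on the constants in \eqref{eq:TYC}. This implies \eqref{eq:TY}. In the range $N\gtrsim\log^3M$, where \eqref{eq:TY} is informative, the rate improves by a factor $\log M$.
\end{Rq}

Both terms of $\delta_N(\log M)$ are necessary, whatever $\Cb_N$ is.

\begin{Th}\label{th:lower}
Assume \ref{B1}--\ref{B3}, with $\mu$ fixed and not purely singular. There is an absolute constant $c>0$ such that, for any choice of $N=N(M)$ and $\Cb_N$,
\[
\P\big(\Ec\ge c\,\delta_N(\log M)\big)\to1\qquad\text{as }M\to\infty.
\]
\end{Th}

\begin{corol}\label{cor:iff}
Assume \ref{B1}--\ref{B3} and $A(\mu)<\infty$, and let $M\to\infty$ with $N=N(M)$. Then $\Ec/\xi_N\to0$ in probability if and only if $\tr\Cb_N/\|\Cb_N\|\gg\log M$. In that case the convergence is almost sure.
\end{corol}
\begin{proof}
Let $x=\|\Cb_N\|\log M/\tr\Cb_N$. Since $\|\Cb_N\|_F^2\le\|\Cb_N\|\tr\Cb_N$, we have $x\le\delta_N(\log M)/\xi_N\le\sqrt x+x$. Necessity follows from Theorem~\ref{th:lower}. Sufficiency follows from Theorem~\ref{th:upper} with $t=2\log M$ and the Borel--Cantelli lemma.
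\end{proof}

\subsection{The exact class of spectral measures}
The hypothesis $A(\mu)<\infty$ cannot be weakened.

\begin{Th}\label{th:char}
Let $\mu$ satisfy \ref{B2}, let $\Zb$ be standard complex Gaussian, and let $\Cb_N=\Ib$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $A(\mu)<\infty$.
\item There is $B<\infty$ such that $\P\big(\Ec>B\,\delta_N(\log M+t)\big)\le e^{-t}$ for all $M\ge2$, $N\ge1$ and $t\ge0$.
\end{enumerate}
More precisely, (a) implies (b) with $B=KA(\mu)$, and (b) implies $A(\mu)\le100B^4$.
\end{Th}

\begin{Rq}
For the fractional model $f=|1-z|^{-a}$ with $a<1$, property (b) holds exactly when $-1<a<1$. Indeed, for $a\le-1$ we have $\exp\Pc[\log f](\rho)=(1-\rho)^{|a|}$. On the other hand, $\Pc[f](\rho)/(1-\rho)$ tends to $2\int|1-z|^{|a|-2}\dd m$ as $\rho\to1$, and this limit is positive, and infinite when $a=-1$.

Theorem~\ref{th:char} characterizes the deviation inequality, not consistency alone. If $A_M(\mu)$ is finite but unbounded, Theorem~\ref{th:upper} still gives consistency for larger $N$. We have not determined the best constants, nor the best power of $A(\mu)$ in $B$.
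\end{Rq}

\subsection{Other estimators and norm consistency}
Write $\ell(\tRb,\Rb)=\|\Rb^{-1/2}\tRb\Rb^{-1/2}-\Ib\|$.

\begin{prop}\label{prop:minimax}
Let $\Zb$ be standard real or complex Gaussian, $\Cb_N=\Ib$, and $M$ larger than an absolute constant. Let $\tRb$ be any estimator based on $\Xb$.
\begin{enumerate}[label=(\alph*)]
\item Let $f$ satisfy \ref{B4}. There is an even density $g$ with $\|g-f\|_\infty\le\frac12\inf f$ such that, when $\Rb_M$ is generated by $g$,
\[
\P\big(\ell(\tRb,\Rb_M)\ge c_f\min\{1,\sqrt{\log M/N}\}\big)\ge1/2,
\]
where $c_f>0$ depends only on $f$.
\item There is a real positive definite Toeplitz matrix $\Rb_M$ for which
\[
\P\big(\ell(\tRb,\Rb_M)\ge c\min\{1,\sqrt{M/N}\}\big)\ge1/2.
\]
\end{enumerate}
\end{prop}

The densities $g$ in (a) satisfy \ref{B4} and $A(g\dd m)\le3A(f\dd m)$. So $\hRb_M$ attains the minimax rate over them when $N\ge\log M$. The rate in (b) is that of the sample covariance matrix $\Sb$ when $N\ge M$. Thus Toeplitz structure alone brings no gain in relative error.

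\begin{prop}\label{prop:norm}
Assume \ref{B1}--\ref{B4}. Then, with constants depending only on $f$,
\[
\E\|\hRb_M-\xi_N\Rb_M\|\asymp M^aL(M)\,\|\Cb_N\|_F/N,
\]
and $\|\hRb_M-\xi_N\Rb_M\|\to0$ in probability if and only if the right side tends to $0$.
\end{prop}

If $N\asymp M$ and $\tr\Cb_N^2\asymp N$, norm consistency therefore fails for all $a>1/2$, as the simulations in \cite{TY} suggested. At $a=1/2$ it holds in probability if and only if $L(M)\to0$. Table~\ref{tab} summarizes the comparison.

\begin{table}[ht]
\centering
\caption{Properties of $\hRb_M$ when $\Cb_N=\Ib$.}\label{tab}
\begin{tabular}{lll}
\toprule
&Tian and Yao \cite{TY}&This paper\\
\midrule
Relative error&$O(\log^{3/2}M/\sqrt N)$&of exact order $\sqrt{\log M/N}+\log M/N$\\
Ratio consistency&if $N\gg\log^3M$&if and only if $N\gg\log M$\\
Spectrum&\ref{B4}&invariant $A_\infty$ (necessary and sufficient)\\
Norm consistency, $N\asymp M$&if $a<1/2$&if and only if $M^{a-1/2}L(M)\to0$\\
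\bottomrule
\end{tabular}
\end{table}

\section{Application to matrix data whitening}\label{sec:white}
As in \cite{TY}, we compare the whitened covariance $\Sb_w=M^{-1}\Xb\hRb_M^{-1}\Xb^*$ with its unobservable target $\Sb_0=(M\xi_N)^{-1}\Cb_N^{1/2}\Zb\Zb^*\Cb_N^{1/2}$.

\begin{prop}\label{prop:white}
If $\varepsilon:=\Ec/\xi_N\le1/2$, then $\hRb_M$ is positive definite, $(1+\varepsilon)^{-1}\Sb_0\preceq\Sb_w\preceq(1-\varepsilon)^{-1}\Sb_0$, and
\[
\big\|\xi_N^{-1/2}\hRb_M^{1/2}\Rb_M^{-1/2}-\Ib\big\|\le K\varepsilon\log\big(e\|\Rb_M\|\|\Rb_M^{-1}\|\big).
\]
\end{prop}
\begin{proof}
Let $\Rb=\Rb_M$ and $\tRb=\hRb_M/\xi_N$. The first two claims follow from $(1-\varepsilon)\Rb\preceq\tRb\preceq(1+\varepsilon)\Rb$. We may also write $\tRb-\Rb=\tRb^{1/2}\mathbf E\Rb^{1/2}$ with $\|\mathbf E\|\le2\varepsilon$. The integral formula for the square root gives
\[
\tRb^{1/2}\Rb^{-1/2}-\Ib=\frac1\pi\int_0^\infty\sqrt t\,\tRb^{1/2}(\tRb+t)^{-1}\mathbf E\,(\Rb+t)^{-1}\dd t.
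\]
The integrand has norm at most $2\varepsilon\min\{1,\sqrt{2\|\Rb\|/t}\}/(\|\Rb^{-1}\|^{-1}+t)$. Integrating proves the last claim.
\end{proof}

Under the condition of Corollary~\ref{cor:iff}, all nonzero eigenvalues of $\Sb_0$ are thus recovered with vanishing relative error. Under \ref{B4} we have $\|\Rb_M\|\|\Rb_M^{-1}\|=O(M)$. If also \ref{B3} and \eqref{eq:TYC} hold and $\xi_N$ is bounded below, then $\|\hRb_M^{1/2}\Rb_M^{-1/2}-\sqrt{\xi_N}\Ib\|\to0$ almost surely as soon as $N\gg\log^3M$. In \cite{TY} this was obtained for $N\asymp M$.

\section{Proof of Theorem~\ref{th:upper}}\label{sec:upper}
\subsection{Some preliminaries}
We identify $v\in\C^M$ with the polynomial $v(z)=\sum_jv_jz^j$, and put $v^\#(z)=\sum_j\bar v_jz^{M-1-j}$. Then $|v^\#|=|v|$ on $\T$. Since $\Rb_M=\int\eb(z)\eb(z)^*\dd\mu(z)$, we have $v^*\Rb_Mv=\|v\|_\mu^2$. For the same reason,
\[
\|\Rb_M^{1/2}\Tb\Rb_M^{1/2}\|_F^2=\iint|\eb(z)^*\Tb\eb(w)|^2\dd\mu(z)\dd\mu(w)
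\]
for any matrix $\Tb$. When $\Tb=(\gamma_{M-1+i-j})$ is Toeplitz, replacing $j$ by $M-1-j$ turns this into
\begin{equation}\label{eq:HS}
\|\Rb_M^{1/2}\Tb\Rb_M^{1/2}\|_F=\Big\|\sum_{0\le i,j<M}\gamma_{i+j}z^iw^j\Big\|_{\mu\otimes\mu}.
\end{equation}

Let $\Pi$ denote averaging along diagonals. It is the orthogonal projection onto Toeplitz matrices for the Frobenius inner product, and
\begin{equation}\label{eq:Pi}
\Pi(vu^*)_{i,j}=\frac{(vu^\#)_{M-1+i-j}}{M-|i-j|}.
\end{equation}
Put $\Wb=N^{-1}\sum_nc_n(\zb_n^*\zb_n-\Ib)$. Then $\hRb_M-\xi_N\Rb_M=\Pi(\Rb_M^{1/2}\Wb\Rb_M^{1/2})$, and hence
\begin{equation}\label{eq:dual}
v^*(\hRb_M-\xi_N\Rb_M)v=\tr\big(\Wb\,\Rb_M^{1/2}\Pi(vv^*)\Rb_M^{1/2}\big).
\end{equation}

To separate the two corners, define
\[
h(s)=\frac1{\min(s,M)}-\frac1{2M},\qquad\text{so that}\quad h(M+k)+h(M-k)=\frac1{M-|k|}\quad(|k|<M).
\]
For $F$ analytic in $\D$, let
\[
\Tb(F)=\big(h(M+i-j)F_{M-1+i-j}\big)_{0\le i,j<M},\qquad\Qb(F)=\Rb_M^{1/2}\Tb(F)\Rb_M^{1/2}.
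\]
The coefficients of $F=vv^\#$ satisfy $F_{M-1-k}=\overline{F_{M-1+k}}$. So \eqref{eq:Pi} gives $\Pi(vv^*)=\Tb(vv^\#)+\Tb(vv^\#)^*$, and
\begin{equation}\label{eq:corner}
v^*(\hRb_M-\xi_N\Rb_M)v=2\Re\tr\big(\Wb\Qb(vv^\#)\big).
\end{equation}

We may assume $A_M(\mu)<\infty$. Let $D$ be the Szeg\H o function, that is, the outer function in $H^2$ with $|D|^2=f$ a.e.\ on $\T$. It has no zeros in $\D$, and $|D(\lambda)|^2=\exp\Pc[\log f](\lambda)$. The central estimate is the following. It is proved in \S\ref{sub:hardy}.

\begin{prop}\label{prop:hardy}
If $FD^2\in H^1$, then $\|\Qb(F)\|_F\le KA_M(\mu)\|FD^2\|_1$.
\end{prop}

Put $\sigma=KA_M(\mu)$ and $\Gb(\phi)=\Qb(\phi/D^2)$. Thus $\Gb$ is linear on $H^1$, and
\begin{equation}\label{eq:G}
\|\Gb(\phi)\|_F\le\sigma\|\phi\|_1.
\end{equation}
Because $1/D^2$ is analytic, $\Gb(\phi)$ depends only on $\phi_0,\dots,\phi_{2M-2}$. Consider the random Hankel matrix
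\[
\Hb=\big(\tr\Wb\Gb(z^{i+j})\big)_{0\le i,j\le2M-2}.
\]
For $x=Dv$ and $y=Dv^\#$ we have $\tr\Wb\Qb(vv^\#)=\tr\Wb\Gb(xy)=\sum_{i,j}H_{i,j}x_iy_j$. Also $\|x\|_2^2=\|y\|_2^2\le v^*\Rb_Mv$. By \eqref{eq:corner},
\begin{equation}\label{eq:EH}
\Ec\le2\|\Hb\|.
\end{equation}

\subsection{Bound for an individual test vector}
\begin{prop}\label{prop:indiv}
For every fixed $u\in\C^{2M-1}$ with $\|u\|\le1$ and every $p\ge\max(1,\log M)$,
\[
\P\big(\|\Hb u\|>K\kappa\sigma\,\delta_N(p)\big)\le e^{-p}.
\]
\end{prop}

If $X$ is centered and $\E e^{|X|}\le2$, expanding the exponential gives $\E e^{sX}\le1+s^2\le e^{s^2}$ for $|s|\le1$. Put $\alpha=\kappa\|\Cb_N\|_F/N$ and $\beta=\kappa\|\Cb_N\|/N$. Applying \ref{B1} to the Hermitian part of an arbitrary matrix $\Qb$, we get
\begin{equation}\label{eq:mgf}
\E\exp(\Re\tr\Wb\Qb)\le\exp(\alpha^2\|\Qb\|_F^2)\qquad\text{if }\beta\|\Qb\|_F\le1.
\end{equation}
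Since $\beta\le\alpha$, this also implies
\begin{equation}\label{eq:mom}
(\E|\tr\Wb\Qb|^q)^{1/q}\le Kq\,\alpha\|\Qb\|_F\qquad\text{for all $\Qb$ and }q\ge1.
\end{equation}
The next lemma is a version of the argument in \cite[Proposition~3]{Zh}.

\begin{lemma}\label{lem:vector}
Let $\Qb_1,\dots,\Qb_d$ satisfy $\sum_j\|\Qb_j\|_F^2\le\tau^2$, and $\|\sum_jb_j\Qb_j\|_F\le\sigma\|b\|$ for all $b\in\C^d$. Let $Y=(\tr\Wb\Qb_j)_{j\le d}$. Then, for $p\ge1$,
\[
\P\big(\|Y\|>3\kappa(\sigma+3\tau/\sqrt p)\,\delta_N(p)\big)\le e^{-p}.
\]
\end{lemma}
\begin{proof}
Identify $\C^d$ with $\R^{2d}$, with inner product $\langle\theta,y\rangle=\Re\sum_j\bar\theta_jy_j$. Put $|\theta|_*=\|\sum_j\bar\theta_j\Qb_j\|_F$. Let $g$ be standard Gaussian in $\R^{2d}$. Then $\E|g|_*^2\le2\tau^2$, so the symmetric event $\{|g|_*\le3\tau\}$ has probability at least $3/4$. Set
\[
\varrho=\sigma\sqrt p+3\tau,\qquad s=\frac{\sqrt p}{\varrho(\alpha+\beta\sqrt p)},\qquad\Psi(y)=\E_g\big[e^{s\langle g,y\rangle}\mathbf 1_{\{|g|_*\le\varrho\}}\big].
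\]
We have $s\beta\varrho\le1$ and $s\alpha\varrho\le\sqrt p$. So \eqref{eq:mgf} and Fubini's theorem give $\E\Psi(Y)\le e^p$.

Given $y$, choose $x$ with $\|x\|=\sqrt p$ and $\langle x,y\rangle=\sqrt p\,\|y\|$. Then $|x|_*\le\sigma\sqrt p$. Translating $g$ by $x$, and then using the symmetry $g\mapsto-g$, we obtain
\[
\Psi(y)\ge e^{s\sqrt p\|y\|-p/2}\,\E_g\big[e^{\langle g,sy-x\rangle}\mathbf 1_{\{|g|_*\le3\tau\}}\big]\ge\tfrac34e^{s\sqrt p\|y\|-p/2}.
\]
By Markov's inequality, $\P(s\sqrt p\,\|Y\|>3p)\le\frac43e^{-3p/2}\le e^{-p}$. This is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:indiv}]
Regard $u$ as a polynomial and put $\Qb_j=\Gb(z^ju)$ for $j\ge0$. Then $(\Hb u)_j=\tr\Wb\Qb_j$, and $\Qb_j=0$ for $j>2M-2$. By \eqref{eq:G},
\[
\Big\|\sum_jb_j\Qb_j\Big\|_F=\|\Gb(bu)\|_F\le\sigma\|bu\|_1\le\sigma\|b\|.
\]
For an integer $n\ge1$ and $\zeta\in\T$, the function $\phi_\zeta(z)=z^{n-1}\Fc_n(z\bar\zeta)u(z)$ on $\T$ is an analytic polynomial. Parseval's identity in $\zeta$ and \eqref{eq:G} give
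\[
\sum_{|l|<n}\Big(1-\frac{|l|}n\Big)^2\|\Qb_{n-1+l}\|_F^2=\int\|\Gb(\phi_\zeta)\|_F^2\dd m(\zeta)\le\sigma^2\big\|\Fc_n*|u|\big\|_2^2\le\sigma^2.
\]
Hence $\sum_{n/2\le j+1\le n}\|\Qb_j\|_F^2\le4\sigma^2$. Summing over the powers of two $n\le4M$ gives $\sum_j\|\Qb_j\|_F^2\le K\sigma^2\log M$. Now apply Lemma~\ref{lem:vector}.
\end{proof}

\subsection{Bound for all vectors by discretization}
We use the reproducing kernel thesis of Bonsall \cite{Bonsall}, with the constant of \cite[Theorem~1.1]{Treil}. It states that a Hankel operator $\Hb$ on $\ell^2$ satisfies
\[
\|\Hb\|\le2\sqrt e\,\sup_{\lambda\in\D}\|\Hb k_\lambda\|,\qquad k_\lambda=\sqrt{1-|\lambda|^2}\,(\lambda^j)_{j\ge0}.
\]
Our matrix, extended by zeros, is such an operator, because $\Gb(z^s)=0$ for $s>2M-2$. We may therefore truncate $k_\lambda$ to its first $2M-1$ coordinates. After truncation $\|k_\lambda\|\le1$, and
\[
\|k_\lambda-k_{\lambda'}\|\le\sqrt{2M}\big(\sqrt{2|\lambda-\lambda'|}+2M|\lambda-\lambda'|\big).
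\]
Take a $cM^{-2}$-net $\Lambda$ of $\D$, with $c$ so small that every $k_\lambda$ is within $1/8$ of some $k_{\lambda'}$, $\lambda'\in\Lambda$. We can ensure $\#\Lambda\le K_1M^4$ with an absolute $K_1\ge1$. As $2\sqrt e<4$,
\[
\|\Hb\|\le4\max_{\lambda\in\Lambda}\|\Hb k_\lambda\|+\tfrac12\|\Hb\|.
\]
By \eqref{eq:EH}, $\Ec\le16\max_{\lambda\in\Lambda}\|\Hb k_\lambda\|$. Apply Proposition~\ref{prop:indiv} with $p=t+\log(K_1M^4)$ and take a union bound over $\Lambda$. Since $\delta_N(p)\lesssim\delta_N(\log M+t)$, this proves Theorem~\ref{th:upper}.\qed

\subsection{Proof of Proposition~\ref{prop:hardy}}\label{sub:hardy}
Write $\phi=FD^2$, $\phi_\rho(z)=\phi(\rho z)$ and $A_M=A_M(\mu)$.

\subsubsection{Kernel estimates}
For real $n\ge1$ and $z\in\T$, put
\[
\rho_n=e^{-1/n},\qquad\omega_n(z)=(1+n|z-1|)^{-1},\qquad\mu_n(z)=\Pc[\mu](\rho_nz).
\]
The Poisson kernel of radius $\rho_n$ is comparable to $n\omega_n^2$. The triangle inequality gives $\omega_n(z\bar w)\omega_n(z\bar\zeta)\le\omega_n(\zeta\bar w)$. Consequently
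\begin{equation}\label{eq:mun}
\mu_n(z)\asymp n\int\omega_n(z\bar w)^2\dd\mu(w),\qquad\omega_n(z\bar\zeta)^2\mu_n(z)\lesssim\mu_n(\zeta).
\end{equation}
The definition \eqref{eq:A} is used only in the form
\begin{equation}\label{eq:useA}
|F(\rho_n\zeta)|\,\mu_n(\zeta)\le A_M|\phi(\rho_n\zeta)|\qquad(1\le n\le M).
\end{equation}

Let $\varphi$ be a compactly supported, continuous and piecewise smooth function on $\R$. Put $k_{n,\varphi}(z)=n^{-1}\sum_{s\in\mathbb Z}\varphi(s/n)z^s$ and $\hat\varphi(y)=\int\varphi(x)e^{\im xy}\dd x$. Poisson summation gives $k_{n,\varphi}(e^{\im\theta})=\sum_l\hat\varphi(n(\theta+2\pi l))$. Thus on $\T$, with constants depending only on $\varphi$,
\begin{equation}\label{eq:kernel}
|k_{n,\varphi}|\lesssim\omega_n^2,\qquad\text{and}\qquad|k_{n,\varphi}|+n^{-1}|k_{n,\varphi}'|\lesssim\omega_n^4\quad\text{if $\varphi$ is smooth.}
\end{equation}
With $\tilde\varphi(x)=e^x\varphi(x)$, Cauchy's formula for the coefficients of $F$ gives
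\begin{equation}\label{eq:cauchy}
G_{n,\varphi}(z):=\frac1n\sum_{s\ge1}\varphi(s/n)F_{s-1}z^s=\rho_n\int\zeta F(\rho_n\zeta)\,k_{n,\tilde\varphi}(z\bar\zeta)\dd m(\zeta).
\end{equation}

\subsubsection{Decomposition into scales}
Fix a smooth function $\chi$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Put $\psi(x)=\chi(x)-\chi(2x)$ and $\varphi_1(x)=\psi(x)/x$. Both are smooth and supported in $[1/4,1]$. For $0<x\le2$ let
\[
\varphi_0(x)=\frac1{\min(x,1)}-\frac12-\frac{\chi(x)}x.
\]
This function is constant on $(0,1/2]$. We fix a compactly supported, continuous and piecewise smooth extension of it to $\R$.

Let $\mathcal N=\{M2^{-l}:l=0,1,\dots\}\cap[1,\infty)$. For integers $s\ge1$, the sum $\sum_{n\in\mathcal N}\psi(s/n)$ telescopes to $\chi(s/M)$. Therefore
\[
h(s)=\frac1M\varphi_0(s/M)+\sum_{n\in\mathcal N}\frac1n\varphi_1(s/n)\qquad(1\le s\le2M-1).
\]
For a polynomial $G$, write $\Gamma[G](z,w)=\sum_{0\le i,j<M}G_{i+j+1}z^iw^j$. By \eqref{eq:HS},
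\begin{equation}\label{eq:split}
\|\Qb(F)\|_F\le\|\Gamma[G_{M,\varphi_0}]\|_{\mu\otimes\mu}+\sum_{n\in\mathcal N}\|\Gamma[G_{n,\varphi_1}]\|_{\mu\otimes\mu}.
\end{equation}

\subsubsection{The bulk term}
Let $G=G_{M,\varphi_0}$. We have $\Gamma[G](z,w)=\int\bar\eta\,G(\eta)d_M(z\bar\eta)d_M(w\bar\eta)\dd m(\eta)$ and $|d_M|\lesssim M\omega_M$. Minkowski's inequality and \eqref{eq:mun}, followed by \eqref{eq:kernel} and \eqref{eq:cauchy}, give
\[
\|\Gamma[G]\|_{\mu\otimes\mu}\lesssim M\int|G|\,\mu_M\dd m\lesssim\int|F(\rho_M\zeta)|\int M\omega_M(\eta\bar\zeta)^2\mu_M(\eta)\dd m(\eta)\dd m(\zeta).
\]
By the semigroup property of the Poisson kernel, the inner integral is comparable to $\Pc[\mu](\rho_M^2\zeta)=\mu_{M/2}(\zeta)\asymp\mu_M(\zeta)$. By \eqref{eq:useA}, the first term in \eqref{eq:split} is $\lesssim A_M\|\phi_{\rho_M}\|_1\le A_M\|\phi\|_1$.

\subsubsection{The corner terms}
Let $n\in\mathcal N$ and $G=G_{n,\varphi_1}$. The degree of $G$ is less than $M$, so
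\[
\Gamma[G](z,w)=\frac{G(z)-G(w)}{z-w}.
\]
Put $U(z)=n\int|F(\rho_n\zeta)|\,\omega_n(z\bar\zeta)^4\dd m(\zeta)$. By \eqref{eq:kernel} and \eqref{eq:cauchy}, $n|G|+|G'|\lesssim U$ on $\T$. Also $U(z')\asymp U(z)$ when $|z'-z|\le1/n$. If $|z-w|>1/n$ we use the bound on $G$. Otherwise we integrate $G'$ along the shorter arc from $z$ to $w$. In both cases
\[
|\Gamma[G](z,w)|\lesssim\omega_n(z\bar w)\big(U(z)+U(w)\big).
\]
By the Cauchy--Schwarz inequality, $U(z)^2\lesssim n\int|F(\rho_n\zeta)|^2\omega_n(z\bar\zeta)^4\dd m(\zeta)$. Using \eqref{eq:mun} and then \eqref{eq:useA}, we get
\begin{align*}
\|\Gamma[G]\|_{\mu\otimes\mu}^2&\lesssim\frac1n\int U^2\mu_n\dd\mu\lesssim\int|F(\rho_n\zeta)|^2\int\omega_n(z\bar\zeta)^4\mu_n(z)\dd\mu(z)\dd m(\zeta)\\
&\lesssim\frac1n\int|F(\rho_n\zeta)|^2\mu_n(\zeta)^2\dd m(\zeta)\le\frac{A_M^2}n\|\phi_{\rho_n}\|_2^2.
\end{align*}

It remains to sum over $n$. The intervals $[\rho_n,\rho_{2n})$, $n\in\mathcal N$, are disjoint, and $\|\phi_\rho\|_2$ increases with $\rho$. Hence
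\[
\sum_{n\in\mathcal N}n^{-1/2}\|\phi_{\rho_n}\|_2\lesssim\int_0^1(1-\rho)^{-1/2}\|\phi_\rho\|_2\dd\rho\lesssim\|\phi\|_1.
\]
The last inequality, valid for all $\phi\in H^1$, is a theorem of Hardy and Littlewood; see \cite[Theorem~5.11]{Duren} with $p=\lambda=1$ and $q=2$. In view of \eqref{eq:split}, the proposition is proved.\qed

\section{Proof of Theorem~\ref{th:char}}\label{sec:char}
Theorem~\ref{th:upper} shows that (a) implies (b). Assume (b).

\subsection{Reduction to a bilinear inequality}
Fix $M$ and $v\in\C^M$ with $\|v\|_\mu=1$, and put $V=\|\Rb_M^{1/2}\Pi(vv^*)\Rb_M^{1/2}\|_F$. By \eqref{eq:dual} and the central limit theorem, $\sqrt N\,v^*(\hRb_M-\Rb_M)v$ converges in law to $Vg$ as $N\to\infty$, where $g$ is real standard Gaussian. Thus $\P(V|g|>B\sqrt{\log M+t})\le e^{-t}$. Letting $t\to\infty$ gives $V\le B/\sqrt2$. When $v$ is proportional to $\eb(1)$, the matrix $vv^*$ is Toeplitz and $V=1$. Hence $B_1:=\sqrt2B\ge1$.

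Apply the identity $vu^*=\frac14\sum_{k=0}^3\im^k(v+\im^ku)(v+\im^ku)^*$ to vectors with $\|u\|_\mu=\|v\|_\mu=1$. By homogeneity we get, for all $u,v$,
\[
\|\Rb_M^{1/2}\Pi(vu^*)\Rb_M^{1/2}\|_F\le B_1\|u\|_\mu\|v\|_\mu.
\]
For a polynomial $F$ and $q\ge1$, define
\[
\Gamma^q_F(z,w)=\sum_{0\le i,j\le q}\gamma_{i+j}z^iw^j,\qquad\gamma_s=\frac{F_s}{q+1-|s-q|}.
\]
By \eqref{eq:HS} and \eqref{eq:Pi} with $M=q+1$, the measure $\nu=\mu$ satisfies
\begin{equation}\label{eq:bil}
\|\Gamma^q_{xy}\|_{\nu\otimes\nu}\le B_1\|x\|_\nu\|y\|_\nu
\end{equation}
for all polynomials $x,y$ of degree at most $q$.

\subsection{Testing on prediction polynomials}
For a finite positive measure $\nu$ on $\T$ with infinite support, let
\[
\epsilon_n=\min\{\|p\|_\nu^2:\deg p\le n,\ p(0)=1\}>0,
\]
and let $p_n$ be the minimizer. We need two classical facts \cite[\S1.7 and \S2.3]{Simon}. First, $p_n$ has no zeros in $\overline\D$, and
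\begin{equation}\label{eq:BS}
\|p\|_\nu^2=\epsilon_n\|p/p_n\|_2^2\qquad\text{whenever }\deg p\le n.
\end{equation}
Second, by Szeg\H o's theorem, $\epsilon_n$ decreases to $\exp\int\log\nu'\dd m$, where $\nu'$ is the density of the absolutely continuous part of $\nu$.

\begin{lemma}\label{lem:pred}
Let $2\le n\le q$. Suppose that $\nu$ satisfies \eqref{eq:bil} for all $x,y$ of degree at most $n$. Then there is $\gamma\in\C$, equal to $0$ if $q\ge2n$, such that
\[
\|1-\gamma z^{q+1}\|_\nu^2\le25B_1^4\,\epsilon_{n-1}(\epsilon_n/\epsilon_q)^3.
\]
\end{lemma}
\begin{proof}
Write $1/p_q(z)=1+bz+\cdots$. We first bound $b$. Take $x=p_n$ and $y=zp_{n-1}$, so that $\gamma_0=0$ and $\gamma_1=1/2$. By \eqref{eq:BS} in each variable, the Taylor coefficients of
\[
\frac{\Gamma^q_{xy}(z,w)}{p_q(z)p_q(w)}
\]
have $\ell^2$ norm at most $\Theta:=B_1\sqrt{\epsilon_n\epsilon_{n-1}}/\epsilon_q$. The coefficient of $zw$ is $\gamma_2+b$, and that of $z^2$ is $\gamma_2+b/2$. Subtracting gives $|b|\le2\sqrt2\,\Theta$. Since $\Theta\ge1$, we have $2+|b|\le5\Theta$.

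Now take $x=y=p_n$, so that $\gamma_0=1$. Expand $\Gamma^q_{xy}(z,w)=g_0(z)+wg_1(z)+\cdots$. By \eqref{eq:BS} in the variable $w$,
\[
\epsilon_q\big(\|g_0\|_\nu^2+\|g_1+bg_0\|_\nu^2\big)\le B_1^2\epsilon_n^2.
\]
The Hankel structure gives $g_0-zg_1=1-\gamma_{q+1}z^{q+1}$. Therefore
\[
\|1-\gamma_{q+1}z^{q+1}\|_\nu\le\|g_0\|_\nu+\|g_1\|_\nu\le(2+|b|)\frac{B_1\epsilon_n}{\sqrt{\epsilon_q}}\le\frac{5\Theta B_1\epsilon_n}{\sqrt{\epsilon_q}}.
\]
Squaring gives the claim with $\gamma=\gamma_{q+1}$, which vanishes if $q\ge2n$.
\end{proof}

We deduce that $\log f\in L^1(m)$. Otherwise $\epsilon_n\to0$ for $\nu=\mu$, and the lemma with $q=n$ gives numbers $\gamma^{(n)}$ with $\|1-\gamma^{(n)}z^{n+1}\|_\mu\to0$. Then $|\gamma^{(n)}|\to1$ and $\|\gamma^{(n)}-\gamma^{(n+1)}z\|_\mu\to0$. Passing to a subsequence, we find that $z$ is constant $\mu$-a.e. This contradicts \ref{B2}.

\subsection{M\"obius invariance}
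When $q\ge\deg F$, the kernel $\Gamma_F^q$ equals
\[
\Gamma_F(z,w):=\int_0^1F(sz+(1-s)w)\dd s=\frac{G(z)-G(w)}{z-w},\qquad G'=F.
\]
Thus $\|\Gamma_{xy}\|_{\mu\otimes\mu}\le B_1\|x\|_\mu\|y\|_\mu$ for all polynomials $x,y$. By uniform approximation, this extends to functions analytic near $\overline\D$.

Fix $\lambda\in\D$ and put
\[
\tau(z)=\frac{z-\lambda}{1-\bar\lambda z},\qquad k(z)=\frac{\sqrt{1-|\lambda|^2}}{1-\bar\lambda z}.
\]
Then $\tau'=k^2$ and $\tau(z)-\tau(w)=k(z)k(w)(z-w)$. Let $\nu$ be the image of $|k|^2\mu$ under $\tau$. The image of $|k|^2m$ is $m$, so $\nu'=f\circ\tau^{-1}$ and
\[
\nu(\T)=\Pc[\mu](\lambda),\qquad\int\log\nu'\dd m=\Pc[\log f](\lambda)>-\infty.
\]
For polynomials $x,y$, put $\tilde x=k\cdot(x\circ\tau)$ and $\tilde y=k\cdot(y\circ\tau)$. If $G'=xy$, then $(G\circ\tau)'=\tilde x\tilde y$. Hence
\[
\Gamma_{\tilde x\tilde y}(z,w)=k(z)k(w)\Gamma_{xy}(\tau(z),\tau(w)),\qquad\|\tilde x\|_\mu=\|x\|_\nu,\qquad\|\tilde y\|_\mu=\|y\|_\nu.
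\]
It follows that $\|\Gamma_{xy}\|_{\nu\otimes\nu}\le B_1\|x\|_\nu\|y\|_\nu$. So Lemma~\ref{lem:pred} applies to $\nu$ with $q=2n$, and gives $\nu(\T)\le25B_1^4\epsilon_{n-1}(\epsilon_n/\epsilon_{2n})^3$. Since $\epsilon_n\to\exp\Pc[\log f](\lambda)>0$, we obtain
\[
\Pc[\mu](\lambda)\le100B^4\exp\Pc[\log f](\lambda).
\]
As $\lambda$ is arbitrary, $A(\mu)\le100B^4$.\qed

\appendix
\section{Additional proofs}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:LRD}}
Constants here depend on $f$. Put $f_*(x)=f(e^{\im x})$ and $b=(1+a)/2<1$. Potter's bounds \cite[Theorem~1.5.6]{BGT}, together with the two-sided bounds on $f$ away from $z=1$, give
\begin{equation}\label{eq:potter}
(x/y)^{a/2}\lesssim f_*(y)/f_*(x)\lesssim(x/y)^b\qquad(0<y\le x\le\pi).
\end{equation}
Fix $\lambda\in\D$ and let $s=|1-\lambda|$. By \eqref{eq:potter}, both $f(z)/f_*(s)$ and its reciprocal are
\[
\lesssim(|1-z|/s)^b+(|1-z|/s)^{-b}.
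\]
The functions $(1-z)^{\pm b}$ lie in $H^1$ and have argument at most $\pi b/2$ in absolute value. Comparing their moduli with their real parts gives $\Pc[|1-z|^{\pm b}](\lambda)\le s^{\pm b}/\cos(\pi b/2)$. Hence
\begin{equation}\label{eq:Pf}
\Pc[f](\lambda)\lesssim f_*(|1-\lambda|),\qquad\Pc[1/f](\lambda)\lesssim1/f_*(|1-\lambda|).
\end{equation}
By Jensen's inequality $\exp(-\Pc[\log f])\le\Pc[1/f]$, and the lemma follows.\qed

\subsection{Proof of Theorem~\ref{th:lower}}
We test on pure frequencies, as Meckes \cite{Meckes} did for Toeplitz matrices with independent diagonals. Put $\ab(\zeta)=\Rb_M^{1/2}\eb(\zeta)/\|\Rb_M^{1/2}\eb(\zeta)\|$, and note that $\|\Rb_M^{1/2}\eb(\zeta)\|^2=M(\Fc_M*\mu)(\zeta)$. The matrix $\eb(\zeta)\eb(\zeta)^*$ is Toeplitz, so \eqref{eq:dual} gives
\begin{equation}\label{eq:freq}
\eb(\zeta)^*(\hRb_M-\xi_N\Rb_M)\eb(\zeta)=M(\Fc_M*\mu)(\zeta)\;\ab(\zeta)^*\Wb\ab(\zeta).
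\end{equation}
In particular, $\Ec\ge|\ab(\zeta)^*\Wb\ab(\zeta)|$ for every $\zeta\in\T$.

\emph{Step 1: almost orthogonal directions.} In this step $O(\cdot)$ may depend on $\mu$. We have $\Fc_M*\mu\ge\Fc_M*f$, and $\Fc_M*f\to f$ a.e. By Egorov's theorem there are $\eta_0>0$ and $\Omega\subset\T$ with $m(\Omega)>0$ such that $|\Im\zeta|\ge\eta_0$ and $(\Fc_M*\mu)(\zeta)\ge\eta_0$, for all $\zeta\in\Omega$ and all large $M$. For $\zeta,\zeta'\in\Omega$,
\[
|\ab(\zeta)^*\ab(\zeta')|\le\frac1{\eta_0M}\int|d_M(z\bar\zeta)|\,|d_M(z\bar\zeta')|\dd\mu(z).
\]
Let $\zeta,\zeta'$ be independent and uniform in $\Omega$. Since $\|d_M\|_1\lesssim\log M$, the right side has mean $O(M^{-1}\log^2M)$.

In the real case $\overline{\ab(\zeta)}=\ab(\bar\zeta)$, and the same bound holds for the mean of $|\ab(\zeta)^*\ab(\bar\zeta')|$. It holds for $|\ab(\zeta)^*\ab(\bar\zeta)|$ as well. Indeed $|\zeta-\bar\zeta|\ge2\eta_0$, so for each $z$ one of $|d_M(z\bar\zeta)|$ and $|d_M(z\zeta)|$ is at most $2/\eta_0$.

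Let $J=\lfloor M^{1/4}\rfloor$. By averaging, there are $\zeta_1,\dots,\zeta_J\in\Omega$ such that the Gram matrix of the vectors $\ab_j=\ab(\zeta_j)$ is within $\eta=O(M^{-1/2}\log^2M)$ of the identity in operator norm. In the real case we require this of the $2J$ vectors $\ab_j,\bar\ab_j$, or equivalently of $\sqrt2\Re\ab_j,\sqrt2\Im\ab_j$. If $\mathbf A$ is the matrix with these columns, then $\mathbf A(\mathbf A^*\mathbf A)^{-1/2}$ has orthonormal columns and is within $\eta$ of $\mathbf A$. Hence
\[
\ab_j^*\Wb\ab_j=\tr\Wb(\Qb_j+\mathbf\Delta_j),\qquad\|\mathbf\Delta_j\|_F\lesssim\eta.
\]
Here the $\Qb_j$ are mutually orthogonal rank-one projections in the complex case. In the real case they are halves of mutually orthogonal real rank-two projections.

\emph{Step 2: independent variables.} For Gaussian rows let $\gb_n=\zb_n$. For spherical rows write $\zb_n=\sqrt M\gb_n/\|\gb_n\|$ with $\gb_n$ standard Gaussian. In both cases the variables $\gb_n\Qb_j\gb_n^*$ are i.i.d.\ standard exponential. In the spherical case $\|\gb_n\|$ is independent of $\zb_n$, so
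\[
\gb_n\Qb_j\gb_n^*-\zb_n\Qb_j\zb_n^*=(\|\gb_n\|^2/M-1)\,\zb_n\Qb_j\zb_n^*
\]
is centered and has variance $\lesssim1/M$. Put $Y_j=N^{-1}\sum_nc_n(\gb_n\Qb_j\gb_n^*-1)$. Using \eqref{eq:mom}, we obtain
\begin{equation}\label{eq:approx}
\E\max_j|\ab_j^*\Wb\ab_j-Y_j|^2\lesssim J(\eta^2+M^{-1})\frac{\|\Cb_N\|_F^2}{N^2}=o\big(\delta_N(\log M)^2\big).
\end{equation}

\emph{Step 3: the maximum.} For $k\ge2$, the $k$th cumulant of the centered variable $NY_1$ is $(k-1)!\sum_nc_n^k\ge0$. So for even $p$,
\[
\E(NY_1)^p\ge\max\big\{(p-1)!!\,\|\Cb_N\|_F^p,\ (p-1)!\,\|\Cb_N\|^p\big\},
\]
and $(\E Y_1^p)^{1/p}\gtrsim\delta_N(p)$. Bernstein's inequality gives $(\E Y_1^{2p})^{1/(2p)}\lesssim\delta_N(p)$. The Paley--Zygmund inequality for $Y_1^p$ then yields $\P(|Y_1|\ge c\,\delta_N(p))\ge e^{-K_2p}$, with absolute constants $c$ and $K_2$.

Let $p$ be the largest even integer not exceeding $(\log M)/(8K_2)$. The $Y_j$ are i.i.d., so
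\[
\P\big(\max_j|Y_j|<c\,\delta_N(p)\big)\le\exp(-JM^{-1/8})\to0.
\]
Since $\delta_N(p)\gtrsim\delta_N(\log M)$ for large $M$, the theorem follows from \eqref{eq:approx}.\qed

\subsection{Proof of Proposition~\ref{prop:minimax}}
We use three standard facts.
\begin{itemize}
\item If $J\ge16$ laws have pairwise Kullback--Leibler divergence at most $\frac14\log J$, then every test errs with probability at least $1/2$ under one of them. This is Fano's inequality.
\item For $N$ centered Gaussian samples with covariance $\Sig$ or $\Sig'$, where $\Sig,\Sig'\succeq\lambda\Ib$, the divergence is at most $N\|\Sig-\Sig'\|_F^2/\lambda^2$.
\item If $|v^*(\Sig-\Sig')v|\ge\varepsilon\,v^*(\Sig+\Sig')v$ for some $v\neq0$, then no matrix has loss $\ell<\varepsilon$ with respect to both $\Sig$ and $\Sig'$.
\end{itemize}

(a) Let $\zeta_1,\dots,\zeta_J$ be the $M$th roots of unity with argument in $[\pi/3,2\pi/3]$, so that $J\asymp M$. The kernel $V=2\Fc_{2M}-\Fc_M$ satisfies $|V|\le4M$, and its Fourier coefficients of order $|k|\le M$ equal $1$. For $0<\eta\le\frac1{16}\inf f$, put
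\[
g_j(z)=f(z)+\frac\eta M\big(V(z\bar\zeta_j)+V(z\zeta_j)\big).
\]
These densities are even, and $\|g_j-f\|_\infty\le\frac12\inf f$. Let $\Sig_0$ be the Toeplitz matrix of $f$, and let $v_j=\eb(\zeta_j)/\sqrt M$. The Toeplitz matrix of $g_j$ is
\[
\Sig_j=\Sig_0+\eta(v_jv_j^*+\bar v_j\bar v_j^*)\succeq(\inf f)\Ib.
\]
The vectors $v_j,\bar v_j$ are orthonormal. So for distinct $j,k\ge1$ we have $\|\Sig_j-\Sig_k\|_F=2\eta$ and $v_j^*(\Sig_j-\Sig_k)v_j=\eta$. Moreover $v_j^*\Sig_0v_j=(\Fc_M*f)(\zeta_j)$ is bounded by a constant depending only on $f$, because $f$ is integrable and is bounded away from $z=1$. The three facts give (a) when $\eta$ is a small multiple, depending on $f$, of $\min\{1,\sqrt{\log M/N}\}$.

(b) Let $u=\eb(1)/\sqrt M$ and $\Pb=\Ib-uu^*$. Both $uu^*$ and $\Pb$ are Toeplitz. Call $b\in\R^M$ palindromic if $b_i=b_{M-1-i}$ for all $i$. For $M/2\le k<M$, the Toeplitz matrix with ones on the diagonals $\pm k$ maps $\eb(1)$ to the indicator of $\{i\ge k\}\cup\{i\le M-1-k\}$. These indicators and $\eb(1)$ span the palindromic vectors. So every palindromic $b$ equals $\Tb_bu$ for some real symmetric Toeplitz matrix $\Tb_b$.

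The palindromic vectors orthogonal to $u$ form a space of dimension $d=\lceil M/2\rceil-1$. Let $0<\eta\le1/4$. By a volume argument, the ball of radius $\eta$ in this space contains a set $\mathcal B$ of $2^d$ points at mutual distance at least $\eta/2$. Choose $s>0$ so small that $s\|\Tb_b\|_F\le\eta/8$ for all $b\in\mathcal B$, and define the Toeplitz matrices
\[
\Rb^{(b)}=\Pb+s^2uu^*+s\Tb_b.
\]
With $\mathbf J=\Pb+s^{-1}uu^*$, we have
\[
\Sig_b:=\mathbf J\Rb^{(b)}\mathbf J=\Ib+bu^*+ub^*+s\Pb\Tb_b\Pb.
\]
Hence $\frac12\Ib\preceq\Sig_b\preceq2\Ib$, and $\Rb^{(b)}$ is positive definite. For $b\ne b'$ in $\mathcal B$, we have $\|\Sig_b-\Sig_{b'}\|_F\le4\eta$. Also $\|\Sig_b-\Sig_{b'}\|\ge\eta/2$, because $(\Sig_b-\Sig_{b'})u=b-b'$. Both the loss and the divergence are invariant under congruence by $\mathbf J$. The three facts give (b) with $\eta=c\min\{1,\sqrt{M/N}\}$.\qed

\subsection{Proof of Proposition~\ref{prop:norm}}
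Constants here depend on $f$. Put $\alpha_0=\|\Cb_N\|_F/N$, and recall that $f_*(1/M)=M^aL(M)$.

\emph{Lower bound.} By \eqref{eq:potter}, $(\Fc_M*f)(1)\gtrsim M\int_0^{1/M}f_*(x)\dd x\gtrsim f_*(1/M)$. So \eqref{eq:freq} gives
\[
\|\hRb_M-\xi_N\Rb_M\|\gtrsim f_*(1/M)\,|Y|,\qquad Y=\ab(1)^*\Wb\ab(1).
\]
The variance of $|\zb_n\ab(1)|^2$ is $1$ or $2$ for Gaussian rows, and $\frac{M-1}{M+1}$ or $\frac{2(M-1)}{M+2}$ for spherical rows. Thus $\E Y^2\ge\alpha_0^2/3$, while $\E Y^4\lesssim\alpha_0^4$ by \eqref{eq:mom}. The Paley--Zygmund inequality gives $\P(|Y|\ge c\alpha_0)\ge c$. This proves the lower bound in expectation, and the necessity of the condition for convergence in probability.

\emph{Upper bound.} Put $y_s=\tr\Wb\Qb(z^{s-1})$, which vanishes for $s\ge2M$, and $\Upsilon(\zeta)=\sum_{s\ge1}y_s\bar\zeta^s$. For a polynomial $F$ we have $\tr\Wb\Qb(F)=\int\zeta F(\zeta)\Upsilon(\zeta)\dd m(\zeta)$. Since $\|vv^\#\|_1=\|v\|^2$, \eqref{eq:corner} gives
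\[
\|\hRb_M-\xi_N\Rb_M\|\le2\|\Upsilon\|_\infty.
\]
Let $\psi$ be as in \S\ref{sub:hardy}, and let $n$ range over the numbers $4M2^{-l}\ge1$, $l=0,1,\dots$. Then $\Upsilon=\sum_n\Upsilon_n$, where
\[
\Upsilon_n(\zeta)=\tr\Wb\Qb(F^{n,\zeta}),\qquad F^{n,\zeta}(z)=\sum_{s\ge1}\psi(s/n)\bar\zeta^sz^{s-1}.
\]
By \eqref{eq:kernel}, $|F^{n,\zeta}(z)|\lesssim n\omega_n(z\bar\zeta)^2$ on $\T$. Note also that $|1-\rho_n\zeta|\asymp1/(n\omega_n(\zeta))$. Proposition~\ref{prop:hardy} and Lemma~\ref{lem:LRD}, followed by \eqref{eq:Pf} and \eqref{eq:potter}, give
\[
\|\Qb(F^{n,\zeta})\|_F\lesssim\Pc[f](\rho_n\zeta)\lesssim f_*(1/n)\,\omega_n(\zeta)^{a/2}.
\]
Take $q=4/a$. Since $\int\omega_n^2\dd m\lesssim1/n$, \eqref{eq:mom} gives $\E\|\Upsilon_n\|_q^q\lesssim n^{-1}(\alpha_0f_*(1/n))^q$. The trigonometric polynomial $\Upsilon_n$ has degree at most $n$, so Nikolskii's inequality gives $\|\Upsilon_n\|_\infty\lesssim n^{1/q}\|\Upsilon_n\|_q$. Therefore $\E\|\Upsilon_n\|_\infty\lesssim\alpha_0f_*(1/n)$. Finally, by \eqref{eq:potter},
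\[
\sum_nf_*(1/n)\lesssim f_*(1/M)\sum_n(n/M)^{a/2}\lesssim f_*(1/M).
\]
This proves the upper bound, and with it the sufficiency of the condition.\qed

\end{document}
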